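\documentclass[12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Algebraization of minimal model programs]
{On the algebraization of minimal model programs for complex analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mld}{mld}
\newcommand{\OO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\fm}{\mathfrak m}

\newtheorem{thm}{Theorem}[section]
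\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let a kawamata log terminal pair be projective over a complex analytic
germ. We construct a single algebraic pair of the same dimension whose
flips, flops, divisorial contractions, and Mori fiber spaces correspond
bijectively to those of the given pair, after any number of steps.
All corresponding models have isomorphic fibers, to any order prescribed
in advance. The given pair need not be algebraizable, and it may have
infinitely many models.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

We show that, near a fiber, the minimal model theory of a projective
morphism of complex analytic spaces coincides with that of a morphism of
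algebraic varieties of the same dimension. Fujino observes in
\cite[Remark 1.9]{fujino-quasi} that almost all conjectures of the analytic
theory have been reduced to their algebraic versions. Those reductions
treat one statement at a time. Here we compare the models themselves.

We begin with the operations to be compared. We work near the fiber over a
point $s$, and we may shrink the base around $s$ at every step. For
algebraic varieties, we shrink it in the Zariski topology.

\begin{defn}[Steps and models]\label{def-step}
Let $\pi\colon X\to S$ be a projective morphism of complex analytic spaces
or of algebraic varieties, let $s\in S$ be a closed point, and let
$(X,\Delta)$ be a kawamata log terminal (klt) pair. A \emph{step} at $s$
is a diagram
\[
X\xrightarrow{\ \varphi\ }Z\xleftarrow{\ \varphi^+\ }X^+
\]
of bimeromorphic morphisms of normal spaces which are projective over $S$.
We require that $\varphi^+$ is small, that $K_{X^+}+\Delta^+$ is
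$\RR$-Cartier for the strict transform $\Delta^+$ of $\Delta$, and that
one of the following holds.
\begin{itemize}
\item[(a)] (\emph{Negative step}). $-(K_X+\Delta)$ is $\varphi$-ample and
$K_{X^+}+\Delta^+$ is $\varphi^+$-ample.
\item[(b)] (\emph{Crepant step}). $K_Z+\varphi_*\Delta$ is $\RR$-Cartier
and pulls back to $K_X+\Delta$.
\end{itemize}
A \emph{model} is a pair $(Y,\Delta_Y)$ obtained from $(X,\Delta)$ by
finitely many steps, together with the map $X\dashrightarrow Y$. The set
of models, up to isomorphisms compatible with these maps, is denoted by
$\mathfrak M(X,\Delta;s)$.
\end{defn}

The flips and divisorial contractions of the minimal model program are
negative steps. Flops, crepant contractions, and small
$\QQ$-factorializations are crepant steps. For a space $Y$ over $S$, let
$Y^{(N)}$ be the closed subspace defined by $\fm_s^N\OO_Y$. A contraction
$\varphi\colon Y\to Z$ is \emph{acyclic} if $R^j\varphi_*\OO_Y=0$ for
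every $j>0$. For example, Mori fiber spaces are acyclic.

\begin{thm}[Algebraization]\label{thm-main}
Let $\pi\colon X\to S$ be a projective morphism of complex analytic spaces
and let $s\in S$ be a point whose fiber is non-empty and connected. Let
$(X,\Delta)$ be a klt pair of dimension $n$, where $\Delta$ is an
$\RR$-divisor, and let $N$ be a positive integer.

Then there exist a projective morphism $X'\to S'$ of quasi-projective
varieties, a closed point $s'\in S'$, a klt pair $(X',\Delta')$ of
dimension $n$ whose boundary has the same coefficients as $\Delta$, and a
bijection
\[
\mathfrak M(X,\Delta;s)\longrightarrow\mathfrak M(X',\Delta';s'),
\qquad Y\longmapsto Y',
\]
which sends $X$ to $X'$ and has the following properties for every model
$Y$.
\begin{itemize}
\item[(1)] There is an isomorphism $\alpha_Y\colon Y^{(N)}\to Y'^{(N)}$.
It identifies the spaces $N^1$, the Kleiman--Mori cones, and the numerical
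classes of $K_Y+\Delta_Y$ and $K_{Y'}+\Delta_{Y'}$.
\item[(2)] The acyclic contractions $Y\to Z$ over $S$ correspond
bijectively to the acyclic contractions $Y'\to Z'$ over $S'$. We have
$\dim Z=\dim Z'$, and $\alpha_Y$ descends to $Z^{(N)}\simeq Z'^{(N)}$.
Small contractions correspond to small contractions.
\item[(3)] Under these bijections, negative steps correspond to negative
steps, and crepant steps to crepant steps.
\item[(4)] $Y$ is $\QQ$-factorial at $s$ if and only if $Y'$ is
$\QQ$-factorial at $s'$.
\end{itemize}
\end{thm}

If the fiber is disconnected, then we treat its connected components
separately. The point of Theorem \ref{thm-main} is that one pair
$(X',\Delta')$ serves for all models, although $\mathfrak M(X,\Delta;s)$
is often infinite. We construct the bijection by placing $X$ and $X'$ in a
common algebraic variety.

\begin{thm}[Algebraic ambient spaces]\label{thm-ambient}
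In Theorem \ref{thm-main}, there exist an algebraic klt pair $(\cX,\cD)$,
projective over a smooth variety $T$, and a point $t\in T$ with the
following property. The pairs $(X,\Delta)$ and $(X',\Delta')$ are the
restrictions of $(\cX,\cD)$ over two submanifolds of $T$ through $t$, and
restriction gives bijections
\[
\mathfrak M(X,\Delta;s)\longleftarrow\mathfrak M(\cX,\cD;t)
\longrightarrow\mathfrak M(X',\Delta';s').
\]
Every step between models of $(X,\Delta)$ is the restriction of a unique
step between models of $(\cX,\cD)$.
\end{thm}

The next two examples show that we cannot take $X'\simeq X$, and that an
arbitrary approximation of high order does not work.

\begin{ex}[A variant of Whitney's example \cite{whitney}]\label{ex1}
Consider the klt germ
\[
uv=xy(x-y)\bigl(x-(2+w)y\bigr)\bigl(x-(2+e^w)y\bigr)
\]
at $0\in\CC^5$. It is singular along the $w$-axis, and each transversal
singularity determines five points of $\mathbb P^1$. They trace a
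transcendental curve in the moduli space of five points. Hence this germ
is not algebraic.
\end{ex}

\begin{ex}\label{ex2}
The blow-up of $(u,y)$ on $(uv=y^2)\subset\CC^4$ and the blow-up of
$(u,y-w^N)$ on $(uv=y^2-w^{2N})\subset\CC^4$ agree modulo $w^N$. The first
contracts a divisor, while the second is a flopping contraction. A pair
may have infinitely many contractible divisors, and Theorem
\ref{thm-main} has to preserve all of them at once.
\end{ex}

Theorem \ref{thm-main} applies to infinite sequences of steps.

\begin{cor}[Termination]\label{cor-term}
Fix $n$. An infinite sequence of non-trivial negative steps at a point
exists for some $n$-dimensional complex analytic klt pair if and only if
it exists for some $n$-dimensional algebraic klt pair. An infinite
sequence of $\QQ$-factorial extremal flips in the analytic setting gives
such a sequence in the algebraic setting, with the same fibers.
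\end{cor}

The construction also compares singularities.

\begin{cor}[Minimal log discrepancies]\label{cor-mld}
Every complex analytic klt germ has the same dimension, boundary
coefficients, and minimal log discrepancy as some algebraic klt germ.
Hence the ACC conjecture for minimal log discrepancies of klt germs is the
same problem in the two settings.
\end{cor}

We now describe the earlier work and the origin of our methods.

\begin{rem}[Earlier work]\label{rem-history}
The analytic minimal model program for klt pairs was established by Fujino
\cite{fujino-minimal}, Das--Hacon--P\u aun \cite{dhp}, and Lyu--Murayama
\cite{lm}, following Nakayama \cite{nakayama}. For log canonical pairs,
see \cite{fujino-quasi} and \cite{eh}. Fujino \cite{fujino-abundance}
studied the reduction of analytic abundance to projective varieties.
Termination over a point of a positive-dimensional base can also be
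approached by Birkar's induction on dimension \cite{birkar}; see
\cite[Proposition 2.4]{tran} for algebraic curves as bases.

The idea of realizing an analytic germ as a slice of an algebraic one goes
back to P\l oski's form \cite{ploski} of Artin approximation. It was used
to prove that analytic germs are homeomorphic to algebraic ones (see
\cite{mostowski}, \cite{bpr}, and \cite{ap}). We use Popescu's theorem
\cite{popescu} for this purpose.

Extending a minimal model program from a fiber to a family is an idea of
Koll\'ar--Mori \cite{km-flips}, developed in \cite{dfh} and \cite{kollar}.
In a general family, the fibers do not have the same minimal model
programs (see \cite{totaro}). What is special here is that all our slices
contain the \emph{whole fiber} over $t$, and hence every curve contracted
over $t$. The device of lowering the boundary in Theorem
\ref{thm-admissible} is familiar from \cite{hmx}.
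\end{rem}

\begin{rem}[What is not proved]\label{rem-limits}
We do not prove termination of flips or the ACC conjecture. Since the base
may shrink at each step, the algebraic side of Corollary \ref{cor-term} is
termination over the local ring of a closed point. Theorem \ref{thm-main}
concerns klt pairs and one point of $S$. We do not treat general log
canonical pairs or general compact subsets of $S$.
\end{rem}

The paper is arranged as follows. Section \ref{sec2} lists the known
results that we use. In Section \ref{sec3}, we algebraize a log resolution
and choose the algebraic slice. In Section \ref{sec4}, we study slices of
birational models; this is where quasi-log structures enter. Section
\ref{sec5}, the core of the paper, shows that flips and flops respect
slices. In Section \ref{sec6}, we extend divisors and contractions from a
slice. Section \ref{sec7} contains the proofs of the results stated above.

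\section{Preliminaries}\label{sec2}

Algebraic varieties are quasi-projective over $\CC$. The boundary of a
pair is effective.

\begin{say}[Germs along a fiber]\label{say-germs}
Subspaces, divisors, and line bundles on an analytic space over $S$ are
germs along the fiber over $s$. A space is \emph{$\QQ$-factorial at $s$}
if every Weil divisor is $\QQ$-Cartier along this fiber. The space $N^1$
consists of $\RR$-line bundles modulo numerical equivalence on this fiber.

We put $R:=\CC\{x_1,\ldots,x_d\}$, with maximal ideal $\fm$. By relative
GAGA, spaces projective over the germ $(\CC^d,0)$, their morphisms, and
their coherent sheaves correspond to those over $\Spec R$. For algebraic
varieties, we check normality, the Cartier property, relative generation,
and vanishing of higher direct images near a fiber analytically. We refer
to \cite{banica} for coherent analytic sheaves.
\end{say}

\begin{say}[Contractions]\label{say-contr}
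A \emph{contraction} is a morphism $\varphi\colon Y\to Z$ of normal spaces,
projective over the base, with $\varphi_*\OO_Y=\OO_Z$. Near a fiber, it is
determined by the curves of that fiber which it contracts. A
\emph{contracting map} is a bimeromorphic map of such spaces whose inverse
contracts no divisor. If a map is an isomorphism in codimension one and
sends a relatively ample divisor to a relatively ample divisor, then it is
an isomorphism. In particular, a negative step is determined by $\varphi$.

If $(Y,B)$ is klt and $-(K_Y+B)$ is nef and big over $Z$, then $\varphi$
is acyclic by the Kawamata--Viehweg vanishing theorem (see
\cite{nakayama} or \cite[Theorem 3.9]{fujino-quasi}). This applies to the
morphism $\varphi$ of every step. Klt singularities are rational, hence
Cohen--Macaulay.
\end{say}

We write $A(E;Y,B)$ for the log discrepancy of a divisor $E$ over $Y$. A
klt pair is \emph{terminal} if $A(E;Y,B)>1$ for every exceptional $E$. The
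next lemma is a consequence of the negativity lemma, and so holds in both
settings.

\begin{lem}[{\cite[Lemma 3.38]{km}}]\label{lem-mono}
Let $(Y,B)$ and $(Y^+,B^+)$ be pairs with bimeromorphic contractions
$\varphi$ and $\varphi^+$ to $Z$ such that $\varphi_*B=\varphi^+_*B^+$.
Assume that $-(K_Y+B)$ and $K_{Y^+}+B^+$ are nef over $Z$. Then
\[
A(E;Y,B)\le A(E;Y^+,B^+)
\]
for every $E$. The inequality is strict if $-(K_Y+B)$ is $\varphi$-ample
and $E$ is a $\varphi$-exceptional divisor on $Y$.
\end{lem}

\begin{say}[The algebraic minimal model program]\label{say-bchm}
Let $(Y,B)$ be an algebraic klt pair and let $Y\to Z$ be a birational
contraction. We use the following standard consequences of \cite{bchm}.
\begin{itemize}
\item[(i)] If $Y$ is $\QQ$-factorial, then some $(K_Y+B)$-minimal model
program over $Z$ ends with a log minimal model. Any two $\QQ$-factorial
log minimal models over $Z$ are connected by flops over $Z$.
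\item[(ii)] $(Y,B)$ has a projective crepant $\QQ$-factorial terminal
model.
\item[(iii)] If $-(K_Y+B)$ is ample over $Z$, then the negative step
exists.
\item[(iv)] For a $\QQ$-divisor $M$ on $Y$, there is a small projective
morphism $Y^+\to Y$ such that the strict transform of $M$ is
$\QQ$-Cartier and ample over $Y$.
\end{itemize}
The analytic versions of these results are not used.
\end{say}

From the theory of quasi-log complex analytic spaces, we need:

\begin{thm}[{\cite[Example 1.5 and Theorem 4.10]{fujino-quasi}}]
\label{thm-lc}
For a complex analytic log canonical pair, an intersection of log
canonical centers is a union of log canonical centers. A center which is
minimal among those passing through a point is normal at that point.
\end{thm}

We close this section with two elementary lemmas.

\begin{lem}\label{lem-koszul}
Let $h=(h_1,\ldots,h_k)$ be elements of the maximal ideal of a noetherian
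local ring, and let $M$ be a bounded complex with finitely generated
cohomology. Assume that the Koszul complex $K(h;M)$ has cohomology only in
degree zero. Then so does $M$, the sequence $h$ is regular on $H^0(M)$,
and $H^0(K(h;M))=H^0(M)/(h)H^0(M)$.
\end{lem}

\begin{proof}
By induction, we may assume that $k=1$. We have exact sequences
\[
0\to H^j(M)/hH^j(M)\to H^j(K(h;M))\to
\ker\bigl(h|_{H^{j+1}(M)}\bigr)\to0.
\]
Nakayama's lemma gives $H^j(M)=0$ for $j\ne0$. The cases $j=-1$ and $j=0$
give the other assertions.
\end{proof}

\begin{lem}\label{lem-descent}
Let $q\colon V\to Y$ be an acyclic contraction and let $F\subset Y$ be the
fiber over the chosen point. Let $L$ be a line bundle of degree zero on
every curve mapped to a point of $F$. Then, near $F$, some positive power
of $L$ is the pull-back of a line bundle on $Y$. Similarly, an $\RR$-line
bundle with this property is a pull-back.
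\end{lem}

\begin{proof}
Let $y\in F$. A numerically trivial line bundle on the projective scheme
$q^{-1}(y)$ has a power which is algebraically equivalent to zero, so its
Chern class is torsion. Since $R^1q_*\OO_V=0$, the exponential sequence
shows that
\[
(R^1q_*\OO_V^*)_y\to H^2(q^{-1}(y),\mathbb Z)
\]
is injective. Thus a power of $L$ is trivial over a neighborhood of $y$.
By compactness, there is $m>0$ such that, near $F$, the sheaf
$q_*L^{\otimes m}$ is invertible and pulls back to $L^{\otimes m}$. The
last assertion follows because the degree conditions are linear equations
with rational coefficients.
\end{proof}

\section{Algebraization of a log resolution}\label{sec3}

From now on, we fix the data of Theorem \ref{thm-main} and an embedding
$(S,s)\subset(\CC^d,0)$.

\begin{say}[The resolution]\label{say-res}
We take a projective log resolution $f\colon W\to X$ and write
\[
K_W+\sum_j d_jE_j=f^*(K_X+\Delta),\qquad d_j<1,
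\]
where the $E_j$ include all $f$-exceptional divisors. After further
blow-ups, we may assume that the $E_j$ with $d_j>0$ are pairwise disjoint
(see \cite[Proposition 2.36]{km}). We may also assume that the fiber $F_W$
over $s$ is either $W$ or a union of some of the $E_j$. The fiber $F_W$ is
connected. Since $E_j$ is an irreducible germ along $F_W$, the set
$E_j\cap F_W$ is non-empty and connected.
\end{say}

\begin{say}[Slices]\label{say-slice}
Let $x\colon T\to\mathbb A^d$ be a smooth morphism from an affine variety,
and let $t\in T$ lie over $0$. We choose regular functions
$z=(z_1,\ldots,z_k)$ such that $(x,z)$ are local coordinates centered at
$t$. For $\zeta\in\fm^{\oplus k}$, we put
\[
h:=z-\zeta(x),\qquad S_\zeta:=(h=0)\simeq(\CC^d,0).
\]
The \emph{slice} of a space $\cY$ over $T$ is
$Y_\zeta:=\cY\times_TS_\zeta$. We write $H_l$ for the divisor of $h_l$ on
any space over $T$. Two properties will be used repeatedly.
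\begin{itemize}
\item A slice contains the whole fiber over $t$. Likewise, it contains
every fiber of a $T$-morphism which it meets.
\item If $\zeta\equiv\zeta'$ modulo $\fm^N$, then
$Y_\zeta^{(N)}=Y_{\zeta'}^{(N)}$ as closed subspaces of $\cY$.
\end{itemize}
We say that a prime divisor $P$ on $Y_\zeta$ \emph{extends} to a prime
divisor $\cP$ on $\cY$ if there is a Zariski open subset
$T^\circ\subset T$ over which $P$ is non-empty and $\cP\cap Y_\zeta=P$ as
sets. We do not require that $t\in T^\circ$.
\end{say}

\begin{thm}\label{thm-res}
There exist $(T,t)$ as above, a smooth variety $\cW$ of dimension $n+k$
projective over $T$, prime divisors $\cE_j$ on $\cW$, an element $\zeta_0$,
and an integer $N_0\ge2$ such that $W_{\zeta_0}=W$, $\cE_j|_W=E_j$, and
the following hold.
\begin{itemize}
\item[(1)] If $\zeta\equiv\zeta_0$ modulo $\fm^{N_0}$, then
$\sum\cE_j+\sum H_l$ is a simple normal crossing divisor along $F_W$.
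\item[(2)] For such $\zeta$, every line bundle on $W_\zeta$ is numerically
equivalent on $F_W$ to an algebraic $\QQ$-line bundle on $\cW$.
\item[(3)] If a prime divisor on $W$ is contracted by some contracting map
$W\dashrightarrow Z$ over $S$, then it extends to a prime divisor on
$\cW$.
\end{itemize}
\end{thm}

\begin{proof}
We regard $W$ as a closed subscheme of $\mathbb P^M_R$.
\setcounter{step}{0}
\begin{step}\label{res1}
In this step, we choose a finite amount of data on $W$.

Let $\Lambda_\nu$ be the kernel of
$H^2(F_W,\QQ)\to H^2(W^{(\nu)},\OO_{W^{(\nu)}})$. These finite-dimensional
spaces decrease with $\nu$, so they equal a fixed space $\Lambda$ for
$\nu\ge N_0$, where $N_0\ge2$. By Grauert's comparison theorem and Krull's
intersection theorem, $\Lambda$ is the kernel of the map to
$(R^2(\pi f)_*\OO_W)_s$. By the exponential sequence, it is spanned by the
Chern classes of some line bundles $L_1,\ldots,L_r$ on $W$.

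Let $W\to\overline S$ be the Stein factorization over $\Spec R$. It is
smooth with geometrically connected fibers over a dense open subset
$\overline S^\circ$. Let $P_1,\ldots,P_a$ be the prime divisors of $W$
which lie over $\overline S\setminus\overline S^\circ$.

Let $\mathfrak p\subset R$ be the prime ideal of the image of $W$. We take
a finitely generated $\CC[x]$-subalgebra $A_0\subset R$ over which $W$ and
the $L_i$ are defined, and a model $W_0\subset\mathbb P^M_{A_0}$. We put
$T_0:=\Spec A_0/(\mathfrak p\cap A_0)$ and replace $W_0$ with its
restriction to $T_0$. This does not change its base change to $R$.
\end{step}

\begin{step}\label{res2}
In this step, we construct $\cW$ and prove (1) and (2).

The map $\CC[x]\to R$ is regular. By Popescu's theorem \cite{popescu}, $R$
is therefore a filtered colimit of smooth $\CC[x]$-algebras. We fix a
finite locally free resolution of $\OO_W$ on $\mathbb P^M_R$ whose term of
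degree zero is the structure sheaf. By \cite[\S8]{ega}, there is a
factorization $A_0\to B\to R$, with $B$ smooth over $\CC[x]$, such that
this resolution descends to a complex of locally free sheaves on
$\mathbb P^M_B$ whose cokernel in degree zero is the structure sheaf of
\[
\cW:=W_0\otimes_{A_0}B.
\]
We may assume that the $E_j$ and the $P_i$ descend to locally principal
subschemes of $\cW$. We put $T:=\Spec B$. The map $B\to R$ is a
holomorphic section of $T\to\mathbb A^d$ near $0$. Its image has the form
$S_{\zeta_0}$, and $W_{\zeta_0}=W$.

We apply Lemma \ref{lem-koszul} to the descended complex. It shows that
$h=z-\zeta_0(x)$ is a regular sequence on $\OO_{\cW}$ along $F_W$. Since
$W$ is smooth, $\cW$ is smooth of dimension $n+k$ there. Moreover, at each
point of $F_W$, the functions $h_l$ and the local equations of the $\cE_j$
through that point are part of a coordinate system. Their differentials
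along $F_W$ depend only on $\zeta_0$ modulo $\fm^2$. This proves (1).
Since $F_W$ and the $E_j\cap F_W$ are connected, $\cW$ and the $\cE_j$ are
smooth and irreducible after shrinking $T$.

For $\zeta$ as in (1), we have $W_\zeta^{(N_0)}=W^{(N_0)}$. Hence the
Chern class of a line bundle on $W_\zeta$ lies in $\Lambda$. The $L_i$ are
defined on $\cW$, so we obtain (2).
\end{step}

\begin{step}\label{res3}
In this step, we prove (3). Let $P$ be a prime divisor contracted by
$W\dashrightarrow Z$.

Suppose that $P$ does not dominate $\overline S$. If it is not one of the
$P_i$, then it is the only prime divisor of $W$ which dominates some prime
divisor $Q$ of $\overline S$. But some prime divisor of $Z$ dominates $Q$,
and it is a divisor on $W$. So $P$ is not contracted, a contradiction.
Thus $P$ is one of the $P_i$. It extends to a component of the descended
divisor.

Suppose that $P$ dominates $\overline S$. Let $K_0$ be the function field
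of $T_0$, and let $\Omega$ be an algebraic closure of the fraction field
of $R/\mathfrak p$. We claim that $P_\Omega$ is the only effective divisor
in its numerical class on $W_\Omega$. Let $D$ be such a divisor. We take a
common resolution $p\colon V\to W_\Omega$, $q\colon V\to Z_\Omega$, and an
ample divisor $H$ on $Z_\Omega$. With $e:=\dim W_\Omega$, we have
\[
p^*D\cdot(q^*H)^{e-1}=p^*P_\Omega\cdot(q^*H)^{e-1}=0
\]
because $p^*P_\Omega$ is $q$-exceptional. Hence $p^*(D-P_\Omega)$ is
$q$-exceptional and numerically trivial. It is zero by the negativity
lemma, and the claim follows.

On $F_W$, the divisor $P$ is numerically equivalent to a $\QQ$-linear
combination of the $L_i$. Since $R$ is local, the same is true on
$W_\Omega$. Thus the numerical class of $P_\Omega$ is invariant under
$\Aut(\Omega/K_0)$. By the claim, so is $P_\Omega$ itself. Therefore it is
defined over $K_0$, and it spreads out to a relative effective Cartier
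divisor on $W_0$ over a dense open subset of $T_0$. By flatness, the
pull-back of this divisor to $W$ is $P$ over that open subset. Its
pull-back to $\cW$ is a divisor, and $P$ extends to the closure of a
component which contains $P$ over that open subset.
\end{step}
This completes the proof.
\end{proof}

We shrink $T$ so that $\sum\cE_j$ has simple normal crossings and the
$\cE_j$ with $d_j>0$ are pairwise disjoint. We put
\[
\cC:=\sum_{d_j>0}d_j\cE_j.
\]
Then $(\cW,\cC)$ is terminal, and so are its slices for $\zeta$ as in
Theorem \ref{thm-res} (1). We may assume that $N\ge N_0$. It remains to
choose the algebraic slice.

\begin{lem}\label{lem-general}
There is a tuple of polynomials $\zeta_1\equiv\zeta_0$ modulo $\fm^N$ with
the following property. Let $\cW\dashrightarrow\cY$ be a contracting map
and let $\Phi\colon\cY\to\cZ$ be a small contraction, both algebraic and
defined over a neighborhood of $t$. Then, near the fiber $F$ over $t$,
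\[
\dim\bigl((\Exc(\Phi)\cap Y_{\zeta_1})\setminus F\bigr)\le n-2.
\]
\end{lem}

\begin{proof}
We first show that there are only countably many contracting maps from
$\cW$, up to isomorphism near $t$. For each of them, we choose a relatively
ample Cartier divisor on the target, pull it back to $\cW$, and take the
class of its closure in the countable space $N^1(\cW/T)_\QQ$. Suppose that
$(\cY_1,M_1)$ and $(\cY_2,M_2)$ give the same class. On a common
resolution, with maps $q_i$ to $\cY_i$, we have
$q_1^*M_1-q_2^*M_2\equiv G$ over a neighborhood of $t$, where $G$ is
exceptional over $\cW$. Then $G$ is exceptional for both $q_i$, it is
$q_2$-nef, and $-G$ is $q_1$-nef. So $G=0$ by the negativity lemma. Thus
$q_1$ and $q_2$ contract the same curves, and $\cY_1\simeq\cY_2$.

This applies to both $\cY$ and $\cZ$, so there are only countably many
$\Phi$. Let $\zeta_1$ be the Taylor polynomial of $\zeta_0$ of degree
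$N-1$ plus a $k$-tuple of forms of degree $N$. Passing through a given
point with $x\ne0$ imposes $k$ independent affine linear conditions on
these forms. Since $\dim\Exc(\Phi)\le n+k-2$, a general choice gives the
inequality for a given $\Phi$. Here we use that $S_{\zeta_1}\cap(x=0)$ is
the point $t$ near $t$. A very general choice works for all $\Phi$.
\end{proof}

\section{Slices of birational models}\label{sec4}

In the rest of the paper, $\zeta$ is either $\zeta_0$ or $\zeta_1$.
Calligraphic letters denote algebraic objects over $T$, and the
corresponding italic letters denote their slices.

\begin{defn}[Tight varieties]\label{def-tight}
Let $\cW\dashrightarrow\cY$ be a contracting map over $T$. We call $\cY$
\emph{tight} if, for both values of $\zeta$,
\begin{itemize}
\item[(i)] the slice $Y$ is normal of dimension $n$, and
\item[(ii)] the inverse map $\cY\dashrightarrow\cW$ is a local isomorphism
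at all points of $Y$ outside an analytic subset of codimension at least
two in $Y$.
\end{itemize}
\end{defn}

The fiber of $\cY$ over $t$ is connected, as is $F_W$. So the slice of a
tight variety is irreducible, and $W_\zeta\dashrightarrow Y$ is a
contracting map. Since $\cY$ is smooth at general points of all divisors
of $Y$, Weil divisor classes on $\cY$ restrict to $Y$. If $(\cY,\cB)$ is a
pair whose boundary does not contain $Y$, then adjunction gives
\begin{equation}\label{eq-adj}
(K_{\cY}+\cB)|_Y=K_Y+B,\qquad B:=\cB|_Y.
\end{equation}
If $\cY$ is Cohen--Macaulay, then $h$ is a regular sequence on it.

\begin{lem}\label{lem-acyclic}
Let $\cY$ be tight and Cohen--Macaulay, and let $\Phi\colon\cY\to\cZ$ be
an acyclic contraction. Then its slice $\varphi\colon Y\to Z$ is an
acyclic contraction, and $\dim Z=\dim\cZ-k$. If $\Phi$ is birational, then
it is an isomorphism over a neighborhood of every point of $Z$ outside a
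subset of codimension at least two, and $\cZ$ is tight.
\end{lem}

\begin{proof}
By pushing forward the Koszul resolution of $\OO_Y$, we obtain
\[
R\varphi_*\OO_Y\simeq K(h;\OO_{\cZ}).
\]
The left side lies in degrees $\ge0$ and the right side in degrees $\le0$.
Hence $R\varphi_*\OO_Y=\OO_Z$, and $h$ is regular on $\cZ$ by Lemma
\ref{lem-koszul}. In particular, $Z$ is normal of the stated dimension.

If $\Phi$ is birational, then $\varphi$ is bimeromorphic. So $\varphi$ is
an isomorphism outside a subset of codimension at least two in $Z$. The
fibers of $\varphi$ are fibers of $\Phi$, and we conclude by Zariski's
main theorem.
\end{proof}

\begin{lem}\label{lem-contracted}
Let $\cY$ be tight and let $\Phi\colon\cY\to\cZ$ be a birational
contraction. Let $P$ be a prime divisor on $Y$ whose strict transform on
$W_\zeta$ extends to a prime divisor $\cP$ on $\cW$. Then $\cP$ is a
divisor on $\cY$. If $\dim\Phi(P)\le n-2$, then $\cP$ is
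$\Phi$-exceptional.
\end{lem}

\begin{proof}
The map $\cW\dashrightarrow\cY$ is an isomorphism at a general point of
$P$. So the strict transform $\cP'$ of $\cP$ is a divisor containing $P$.
Every component of $\cP'\cap Y$ has dimension at least $n-1$. By
tightness, it is the strict transform of a component of
$\cP\cap W_\zeta$. Thus $\cP'\cap Y=P$ over $T^\circ$. Over $T^\circ$, the
$k$ equations $h=0$ therefore cut $\Phi(\cP')$ in the non-empty set
$\Phi(P)$. This gives $\dim\Phi(\cP')\le\dim\Phi(P)+k\le n+k-2$.
\end{proof}

The next lemma rules out the phenomenon in Example \ref{ex2}.

\begin{lem}\label{lem-small}
Let $\cY$ be tight and let $\Phi\colon\cY\to\cZ$ be a birational
contraction. Then $\Phi$ is small near the fiber over $t$ if and only if
$\Exc(\Phi)\cap Y$ has codimension at least two in $Y$.
\end{lem}

\begin{proof}
An exceptional divisor which meets the fiber cuts $Y$ in dimension at
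least $n-1$. This proves one implication.

Assume that $\Phi$ is small, and first let $\zeta=\zeta_0$. The set
$\Phi(Y)=(h=0)\subset\cZ$ has dimension at least $n$, so $\Phi|_Y$ is
generically finite. A prime divisor $P\subset\Exc(\Phi)\cap Y$ is
contracted by the Stein factorization of $\Phi|_Y$, and hence by a
contracting map from $W$. It extends by Theorem \ref{thm-res} (3). This
contradicts Lemma \ref{lem-contracted}.

In particular, $\Exc(\Phi)$ meets the fiber over $t$ in dimension at most
$n-2$. The case $\zeta=\zeta_1$ now follows from Lemma \ref{lem-general}.
\end{proof}

To prove that a flip is tight, we first need its slices to be normal.

\begin{lem}\label{lem-normal}
Let $(\cY,\cB)$ be a pair and let $\cW\dashrightarrow\cY$ be a contracting
map which is an isomorphism at a general point of $W_\zeta$. Assume that
\begin{equation}\label{eq-order}
A(E;\cY,\cB)\ge A(E;\cW,\cC)\quad\text{for every divisor $E$ over $\cW$.}
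\end{equation}
Then $Y$ is normal of dimension $n$, and $\cY$ is smooth at every smooth
point of $Y$. In particular, \eqref{eq-adj} holds.
\end{lem}

\begin{proof}
We may assume that $k>0$. By \eqref{eq-order}, the pull-back of
$K_{\cW}+\cC$ to a common resolution is at least that of $K_{\cY}+\cB$. We
add the pull-back of $\sum H_l$ to both sides. By Theorem \ref{thm-res}
(1), the complex analytic pair $(\cY,\cB+\sum H_l)$ is log canonical near
the fiber. Moreover, each of its log canonical places is a log canonical
place of $(\cW,\cC+\sum H_l)$.

Consider such a place whose center on $\cY$ meets the fiber and lies in
$Y$. Its center on $\cW$ is a stratum of $\sum H_l$ on which all the $h_l$
vanish, so it is $W_\zeta$. Hence its center on $\cY$ is the strict
transform of $W_\zeta$. On the other hand, the components of the $H_l$ are
log canonical centers. By Theorem \ref{thm-lc}, the set $Y=\bigcap H_l$ is
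a union of log canonical centers. It follows that $Y_{\mathrm{red}}$ is
the strict transform of $W_\zeta$ and is a minimal log canonical center.
It is normal by Theorem \ref{thm-lc}.

By \eqref{eq-order}, $(\cY,\cB)$ is klt, so $\cY$ is Cohen--Macaulay.
Since $Y$ has codimension $k$, the sequence $h$ is regular and $Y$ is
Cohen--Macaulay. It is generically reduced, hence reduced. Since $h$ is a
regular sequence, $\cY$ is smooth wherever $Y$ is. Finally,
\eqref{eq-order} shows that $\cB$ is at most the strict transform of
$\cC$, so it does not contain $Y$.
\end{proof}

\section{Flips and flops}\label{sec5}

We first treat terminal pairs, and then pass to klt pairs through their
terminal models.

\begin{defn}\label{def-basic}
A pair $(\cY,\cB)$ is \emph{basic} if $\cY$ is tight and $\QQ$-factorial,
\eqref{eq-order} holds, and $(\cY,\cB)$ and both of its slices are
terminal. A pair $(\cX,\cD)$ is \emph{admissible} if there are a basic
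pair $(\cY,\cB)$ and a birational contraction $g\colon\cY\to\cX$ with
$K_{\cY}+\cB=g^*(K_{\cX}+\cD)$.
\end{defn}

For example, $(\cW,\cC)$ is basic. By Lemma \ref{lem-acyclic}, an
admissible pair is tight. Its slices are crepant images of terminal pairs,
so they are klt.

\begin{lem}\label{lem-basic}
Let $(\cY,\cB)$ be basic. Let $\cY\dashrightarrow\cY^+$ be a
$(K_{\cY}+\cB)$-flip, a $(K_{\cY}+\cB)$-flop, or a
$(K_{\cY}+\cB)$-negative extremal divisorial contraction which contracts
no component of $\cB$. Then $(\cY^+,\cB^+)$ is basic.
\end{lem}

\begin{proof}
In each case, $\cY^+$ is $\QQ$-factorial. By Lemma \ref{lem-mono},
$(\cY^+,\cB^+)$ is terminal and satisfies \eqref{eq-order}. We have to
check that it is tight with terminal slices.

Suppose that the map is a divisorial contraction. Then $\cY^+$ is tight by
Lemma \ref{lem-acyclic}. Every component of $B$ is the strict transform of
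the prime divisor $\cE_j|_{W_\zeta}$ for some component $\cE_j$ of $\cB$.
By Lemma \ref{lem-contracted}, it is not contracted. So every divisor
contracted by $Y\to Y^+$ has log discrepancy one on $(Y,B)$. By Lemma
\ref{lem-mono}, $(Y^+,B^+)$ is terminal.

Suppose that the map is a flip or a flop
\[
\cY\xrightarrow{\ \Phi\ }\cZ\xleftarrow{\ \Phi^+\ }\cY^+.
\]
By Lemma \ref{lem-acyclic}, $\cZ$ is tight, and $\Phi$ is an isomorphism
over all points of $Z$ outside a subset of codimension at least two. So is
$\Phi^+$. By Lemma \ref{lem-normal}, $Y^+$ is normal of dimension $n$. We
thus have bimeromorphic contractions
\[
Y\xrightarrow{\ \varphi\ }Z\xleftarrow{\ \varphi^+\ }Y^+
\]
with $\varphi_*B=\varphi^+_*B^+$, and Lemma \ref{lem-mono} applies by
\eqref{eq-adj}.

The morphism $\varphi$ is small by Lemma \ref{lem-small}. Let $P$ be a
$\varphi^+$-exceptional prime divisor. Then $P$ is exceptional over $Y$,
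and so
\[
1<A(P;Y,B)\le A(P;Y^+,B^+)\le1.
\]
This is absurd. Hence $\varphi^+$ is small. It follows that $\cY^+$ is
tight. Since $Y$ and $Y^+$ have the same exceptional divisors,
$(Y^+,B^+)$ is terminal.
\end{proof}

\begin{thm}\label{thm-admissible}
Let $(\cY,\cB)$ be basic and let $(\cX,\cD)$ be a pair. Suppose that there
are birational contractions $\cY\to\cZ\leftarrow\cX$ over $T$ such that
\begin{itemize}
\item[(i)] $\cY\dashrightarrow\cX$ is a contracting map,
\item[(ii)] $K_{\cX}+\cD$ is nef over $\cZ$, and
\item[(iii)] $A(E;\cX,\cD)\ge A(E;\cY,\cB)$ for every prime divisor $E$ on
$\cY$.
\end{itemize}
Then $(\cX,\cD)$ is admissible. In particular, every step from an
admissible pair leads to an admissible pair.
\end{thm}

\begin{proof}
\setcounter{step}{0}
\begin{step}
We lower the boundary. Let
\[
\cB':=\sum_E\max\{0,\,1-A(E;\cX,\cD)\}\,E,
\]
where $E$ runs over the prime divisors on $\cY$. By (iii), we have
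$0\le\cB'\le\cB$. Since $\cY$ is $\QQ$-factorial, $(\cY,\cB')$ is basic.

On a common resolution, with maps $p$ to $\cY$ and $q$ to $\cX$, we put
\[
G:=p^*(K_{\cY}+\cB')-q^*(K_{\cX}+\cD).
\]
By the choice of $\cB'$, we have $p_*G\ge0$, and $-G$ is $p$-nef by (ii).
So $G\ge0$ by the negativity lemma. By (i) and the choice of $\cB'$, the
divisor $G$ is $q$-exceptional. Therefore $(\cX,\cD)$ is klt and is a weak
log canonical model of $(\cY,\cB')$ over $\cZ$.
\end{step}

\begin{step}
We run a $(K_{\cY}+\cB')$-minimal model program over $\cZ$ which ends with
a log minimal model $(\cY^m,\cB^m)$. Any two weak log canonical models
have the same log discrepancies. Hence a divisor $E$ contracted by this
program satisfies
\[
A(E;\cY,\cB')<A(E;\cY^m,\cB^m)=A(E;\cX,\cD).
\]
By the definition of $\cB'$, it is not a component of $\cB'$. Lemma
\ref{lem-basic} now shows that $(\cY^m,\cB^m)$ is basic.
\end{step}

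\begin{step}
Let $(\cY^+,\cB^+)$ be a crepant $\QQ$-factorial terminal model of
$(\cX,\cD)$. The terminal pairs $(\cY^m,\cB^m)$ and $(\cY^+,\cB^+)$ have
the same log discrepancies. A divisor on either of them has log
discrepancy at most one, so it is not exceptional over the other. Thus
both are log minimal models of $(\cY^m,\cB^m)$ over $\cZ$, and they are
connected by flops. By Lemma \ref{lem-basic}, $(\cY^+,\cB^+)$ is basic. So
$(\cX,\cD)$ is admissible.
\end{step}
For the last assertion, we apply the first one over the base $\cZ$ of the
step. Condition (iii) holds by Lemma \ref{lem-mono}.
\end{proof}

\section{Extension of divisors and contractions}\label{sec6}

In this section, $(\cX,\cD)$ is any admissible pair, $X_\zeta$ is one of
its two slices, and $F$ is their common fiber over $t$.

\begin{lem}\label{lem-div}
The following hold.
\begin{itemize}
\item[(1)] For every Weil divisor $D$ on $X_\zeta$, there is an algebraic
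$\QQ$-divisor $\cM$ on $\cX$ such that the class $\cM|_{X_\zeta}-D$ is
$\QQ$-Cartier and numerically trivial on $F$.
\item[(2)] An algebraic $\QQ$-divisor $\cM$ on $\cX$ is $\QQ$-Cartier
along $F$ if and only if $\cM|_{X_\zeta}$ is.
\end{itemize}
Consequently, restriction identifies the spaces $N^1$ of $\cX$ and
$X_\zeta$. Moreover, $\cX$ is $\QQ$-factorial at $t$ if and only if
$X_\zeta$ is.
\end{lem}

\begin{proof}
Let $D_W$ be the strict transform of $D$ on $W_\zeta$. By Theorem
\ref{thm-res} (2), there is a $\QQ$-divisor $\cM_W$ on $\cW$ such that
$\tau:=\cM_W|_{W_\zeta}-D_W$ is numerically trivial on $F_W$. We take a
common resolution $p\colon V\to W_\zeta$, $q\colon V\to X_\zeta$. Since
$X_\zeta$ has rational singularities, Lemma \ref{lem-descent} gives
$p^*\tau=q^*\tau'$ for a $\QQ$-line bundle $\tau'$. It is numerically
trivial on $F$. Let $\cM$ be the push-forward of $\cM_W$. By tightness,
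$\cM|_{X_\zeta}-D$ and $\tau'$ agree outside a subset of codimension at
least two. This proves (1).

Assume that $\cM|_{X_\zeta}$ is $\QQ$-Cartier. Let $\cX^+\to\cX$ be the
small modification on which the strict transform $\cM^+$ is relatively
ample. By Theorem \ref{thm-admissible}, $\cX^+$ is tight. By Lemma
\ref{lem-small}, $X^+_\zeta\to X_\zeta$ is small. Hence
$\cM^+|_{X^+_\zeta}$ is the pull-back of $\cM|_{X_\zeta}$. Since it is
also relatively ample, no curve is mapped to a point of $F$. Thus
$\cX^+\to\cX$ is an isomorphism near $F$, and $\cM$ is $\QQ$-Cartier
there. The converse is clear, so we have (2).

The last assertions follow from (1) and (2), because $\cX$ and $X_\zeta$
have the same curves over $t$.
\end{proof}

\begin{thm}[Extension of contractions]\label{thm-contr}
Restriction is a bijection from the algebraic acyclic contractions of
$\cX$ near $t$ to the analytic acyclic contractions of $X_\zeta$.
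\end{thm}

\begin{proof}
The map is well defined by Lemma \ref{lem-acyclic}. It is injective
because a contraction is determined by the curves of $F$ which it
contracts.

Let $\varphi\colon X_\zeta\to Z$ be an acyclic contraction and let $M$ be
a relatively ample line bundle on $Z$. By Lemma \ref{lem-div}, some line
bundle $\cL$ on $\cX$ is numerically equivalent on $F$ to a positive power
of $\varphi^*M$. By Lemma \ref{lem-descent}, after replacing $\cL$ with a
power, we have $\cL|_{X_\zeta}=\varphi^*M'$. The line bundle $M'$ is
numerically proportional to $M$ on the fiber, so it is relatively ample.
Since $\varphi$ is acyclic, after taking another power we may assume that
$\cL|_{X_\zeta}$ is relatively generated and has no higher direct images
on $S_\zeta$.

We apply Lemma \ref{lem-koszul} to the stalk at $t$ of the derived direct
image of $\cL$. It shows that every section of $\cL|_{X_\zeta}$ near $F$
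lifts to a section of $\cL$. Hence $\cL$ is relatively generated along
$F$. After shrinking $T$, it defines an algebraic contraction
$\Phi\colon\cX\to\cZ$.

The morphisms $\Phi$ and $\varphi$ contract the same curves of $F$. So
$\Phi|_{X_\zeta}$ is the composite of $\varphi$ and a finite morphism, and
$R\Phi_*\OO_{X_\zeta}$ lies in degree zero. By Lemma \ref{lem-koszul}
applied to $R\Phi_*\OO_{\cX}$, the contraction $\Phi$ is acyclic near the
fiber. Its slice is a contraction which contracts the same curves as
$\varphi$, so it is $\varphi$.
\end{proof}

\begin{lem}\label{lem-unique}
Let $(\cX_1,\cD_1)$ and $(\cX_2,\cD_2)$ be admissible. If
$X_{1,\zeta}\dashrightarrow X_{2,\zeta}$ is an isomorphism for one value
of $\zeta$, then $\cX_1\dashrightarrow\cX_2$ is an isomorphism over a
neighborhood of $t$.
\end{lem}

\begin{proof}
Let $\cP$ be a prime divisor on $\cW$ which meets $F_W$. If it is a divisor
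on $\cX_i$, then it cuts $X_{i,\zeta}$ in dimension at least $n-1$. By
tightness, some component of $\cP\cap W_\zeta$ is then not contracted on
$X_{i,\zeta}$. Conversely, if there is such a component, then
$\cW\dashrightarrow\cX_i$ is an isomorphism at its general point, and
$\cP$ is a divisor on $\cX_i$. So the slice determines which divisors are
contracted. Hence $\cX_1\dashrightarrow\cX_2$ is an isomorphism in
codimension one near $t$.

The strict transform on $\cX_2$ of a relatively ample divisor on $\cX_1$
restricts to a relatively ample divisor on $X_{2,\zeta}$. It is
$\QQ$-Cartier by Lemma \ref{lem-div} (2), and it is ample on the fiber.
We conclude by \ref{say-contr}.
\end{proof}

\section{Proofs of the main results}\label{sec7}

We return to the pair $(X,\Delta)$ and the resolution $f\colon W\to X$ of
\ref{say-res}.

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-ambient}]
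\setcounter{step}{0}
\begin{step}\label{main1}
In this step, we construct $(\cX,\cD)$ and $(X',\Delta')$.

Since $X$ has rational singularities, $f$ is acyclic. We apply Theorem
\ref{thm-contr} to the basic pair $(\cW,\cC)$ and extend $f$ to an acyclic
contraction $g\colon\cW\to\cX$. It is birational by Lemma
\ref{lem-acyclic}. If $d_j<0$, then $E_j$ is $f$-exceptional, and so
$\cE_j$ is $g$-exceptional by Lemma \ref{lem-contracted}. Hence
\[
\cD:=g_*\sum_jd_j\cE_j
\]
is effective. The divisor $K_{\cW}+\sum d_j\cE_j$ has degree zero on every
curve of $F_W$ contracted by $g$. By Lemma \ref{lem-descent}, after
shrinking $T$,
\begin{equation}\label{eq-crepant}
K_{\cW}+\sum_jd_j\cE_j=g^*(K_{\cX}+\cD).
\end{equation}
By Theorem \ref{thm-admissible} with $\cZ=\cX$, the pair $(\cX,\cD)$ is
admissible. Its slice at $\zeta_0$ is $(X,\Delta)$.

Since $\zeta_1$ is polynomial, $S':=(z=\zeta_1(x))$ is a smooth algebraic
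subvariety of $T$ near $s':=t$. Let $(X',\Delta')$ be the restriction of
$(\cX,\cD)$ over $S'$. After shrinking, it is an algebraic klt pair of
dimension $n$. By Lemmas \ref{lem-acyclic} and \ref{lem-contracted}, the
divisor $\cE_j$ is $g$-exceptional if and only if its slice is contracted.
So $\Delta$ and $\Delta'$ have the same coefficients.
\end{step}

\begin{step}\label{main2}
In this step, we show that steps restrict to steps.

By Theorem \ref{thm-admissible}, every model of $(\cX,\cD)$ is admissible.
Let $\cY\to\cZ\leftarrow\cY^+$ be a step between such models. By Lemma
\ref{lem-acyclic}, $Z$ is normal and $Y\to Z$ is bimeromorphic. By Lemma
\ref{lem-small}, $Y^+\to Z$ is small. The boundary of $Y^+$ is the strict
transform of that of $Y$, by tightness. By \eqref{eq-adj}, the slice is a
step of the same kind.
\end{step}

\begin{step}\label{main3}
In this step, we show that steps extend.

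Let $(\cY,\cB)$ be a model of $(\cX,\cD)$, and let $Y\to Z\leftarrow Y^+$
be an analytic step of one of its slices. By Theorem \ref{thm-contr} and
Lemma \ref{lem-acyclic}, $Y\to Z$ extends to a birational acyclic
contraction $\Phi\colon\cY\to\cZ$.

Suppose that the step is negative. Then $-(K_{\cY}+\cB)$ is ample on the
fibers of $\Phi$ over $t$, and so it is $\Phi$-ample after shrinking $T$.
The algebraic negative step exists by \ref{say-bchm} (iii). By Step
\ref{main2}, its slice is a negative step with the given contraction
$Y\to Z$. Hence it is the given step.

Suppose that the step is crepant. By Lemma \ref{lem-descent}, $\Phi$ is
crepant, so $(\cZ,\Phi_*\cB)$ is admissible. Let $D$ be the push-forward
to $Z$ of a relatively ample divisor on $Y^+$. We choose $\cM$ on $\cZ$ as
in Lemma \ref{lem-div} (1). Let $\cY^+\to\cZ$ be the small modification on
which $\cM$ becomes relatively ample. By Step \ref{main2}, its slice is a
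small modification of $Z$. Since $\cM|_Z-D$ is $\QQ$-Cartier, the strict
transform of $D$ on this slice is ample over $Z$. Hence the slice is
$Y^+$.
\end{step}

\begin{step}\label{main4}
In this step, we finish the comparison.

By Steps \ref{main2} and \ref{main3}, and induction on the number of
steps, restriction maps $\mathfrak M(\cX,\cD;t)$ onto the set of analytic
models of either slice. It is injective by Lemma \ref{lem-unique}.
Together with Theorem \ref{thm-contr}, this shows that the steps also
correspond bijectively.

For $\zeta=\zeta_1$, the restriction of an algebraic object is algebraic.
So all analytic models, steps, and acyclic contractions of this slice are
algebraic. Conversely, the algebraic ones are analytic, and a birational
map is an isomorphism near a fiber if its analytification is. Thus the
algebraic and analytic sets agree. By Lemma \ref{lem-div}, the algebraic
and analytic notions of $N^1$ and of $\QQ$-factoriality also agree on
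these models. This proves Theorem \ref{thm-ambient} and gives the
bijection of Theorem \ref{thm-main}, together with (3).

Corresponding models $Y$ and $Y'$ are the two slices of one variety $\cY$.
By \ref{say-slice}, $Y^{(N)}$ and $Y'^{(N)}$ are the same closed subspace
of $\cY$. This defines $\alpha_Y$, and the same applies to the targets of
contractions. Now (1) and (4) follow from Lemma \ref{lem-div} and
\eqref{eq-adj}. Finally, (2) follows from Theorem \ref{thm-contr} and
Lemmas \ref{lem-acyclic} and \ref{lem-small}.
\end{step}
Both theorems are proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-term}]
An algebraic sequence of negative steps gives an analytic one. The
converse follows from Theorem \ref{thm-main} (3), and non-triviality can
be read off the fibers. By (1), (2), and (4) of the same theorem,
extremality, smallness, and $\QQ$-factoriality are preserved.
\end{proof}

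\begin{proof}[Proof of Corollary \ref{cor-mld}]
We may assume that $n>0$. We apply the construction to the identity map of
the germ $s\in X$. The fiber of $X'$ over $s'$ is then one point $x'$. By
\ref{say-res}, $F_W$ is a union of some of the $E_j$. Each of these is
contained in $\cE_j|_{W_{\zeta_1}}$, and so is equal to it. By Theorem
\ref{thm-res} (1) and \eqref{eq-crepant}, we obtain
\[
\mld_s(X,\Delta)=\min\{1-d_j\mid E_j\subset F_W\}=\mld_{x'}(X',\Delta').
\qedhere
\]
\end{proof}

\end{document}
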